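\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{dem}{\noindent\textit{Proof:} }{\hfill$\square$\par\medskip}

\newcommand{\HH}{{\mathcal H}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Sy}{{\mathfrak S}}
\newcommand{\T}{{\mathfrak t}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\std}{\operatorname{Std}}

\title{On Ryom-Hansen's formula for Young's seminormal basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ryom-Hansen's formula for the seminormal basis element
of a James-Murphy tableau in terms of Murphy's standard basis, for the Hecke
algebra of type $A_{n-1}$ and an arbitrary partition. We check directly that the
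formula defines an eigenvector of the last Jucys-Murphy element. Young's
seminormal form is not used, and no denominators have to be cancelled. We also
recover the formula for general standard tableaux and the splitting criterion
for restricted Specht modules.
\end{abstract}

\section{Introduction}

This note is about the Specht modules $S(\lambda)$ of the Hecke algebra of type
$A$ over ${\mathbb Q}(q)$.

\medskip
These modules have two classical bases indexed by standard tableaux. Murphy's
standard basis $\{x_\T\}$ is defined over ${\mathbb Z}[q,q^{-1}]$, whereas the
seminormal basis $\{f_\T\}$ diagonalizes the Jucys-Murphy elements. The
denominators in the expansion of $f_\T$ in the standard basis decide at which
roots of unity $f_\T$ can be specialized.

\medskip
Let $\T_n$ be a \emph{James-Murphy tableau}: the number $n$ occupies a chosen
removable node, and $1,\ldots,n-1$ fill the other nodes row by row. The main
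theorem of Ryom-Hansen's paper \cite[Theorem 3]{RH} gives the expansion of
$f_{\T_n}$. The rows below the chosen node fall into rectangles, and the formula
is a product with one factor for each rectangle. Each factor has a single
denominator, a quantum hook length, and only standard tableaux appear when the
product is multiplied out. Our purpose is to give a simpler proof of this
theorem, which is Theorem \ref{main} below.

\medskip
In \cite{RH} the element $f_{\T_n}$ is built with Young's seminormal form, one
generator at a time. Every generator brings in a denominator, and the work lies
in showing that only one per rectangle survives. This takes an induction along a
row (Lemma 1 there), an induction down the rows of a fat hook (Theorem 2), two
variants of the fat hook calculation (Lemmas 2 and 3), and an induction over the
rectangles (Theorem 3).

\medskip
In our proof the superfluous denominators never arise. Given its leading term,
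$f_{\T_n}$ is singled out by one Jucys-Murphy element, and we move this element
past a whole rectangle at once. The result is an identity without denominators,
Lemma \ref{key}, whose correction term is Ryom-Hansen's alternating sum. It then
remains to find an eigenvector of a triangular $2\times2$ matrix for each
rectangle, and the hook length comes from the difference of the two eigenvalues.
The proof uses only textbook facts about Murphy's basis, which are also assumed
in \cite{RH}.

\medskip
Several other papers are related to ours. For $q=1$, Fang, Lim and Tan
\cite{FLT} obtain the expansion and its exact denominator from the seminormal
recursion and their theory of colour-semistandard tableaux. Raicu
\cite[Theorem 1.2]{Rai} proves a counterpart for products of Young symmetrizers.
As for the method, the idea of studying a restricted Specht module through the
last Jucys-Murphy element is found in the work of Ellers and Murray \cite{EM}.
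Closest to our calculation are those of Lyle and Mathas, who construct
Carter-Payne homomorphisms by letting Jucys-Murphy elements act on elements such
as $x_{\T_n}$, see \cite[Section 3]{LM1} and, in the graded setting,
\cite[Section 3.1]{LM2}. For a rectangle with one node, our $2\times2$ argument is
the familiar one by which Young's seminormal form is derived, as in \cite{OV}.
The Garnir relation that we need is the one already used in \cite{RH}.

\medskip
The note is arranged as follows. Section \ref{basic} fixes the notation and
states the facts that we quote. Section \ref{rectangle} contains the calculation
for one rectangle, and section \ref{expansion} the statement and proof of the
formula. In section \ref{restricted} we deduce the results of \cite{RH} on general
standard tableaux and on restriction.

\section{Notation and basic results}\label{basic}

Everything in this section can be found in \cite[Chapters 1 and 3]{Ma}. The
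results on Specht modules are due to Murphy \cite{M1,M2}.

\medskip
Let $\A:={\mathbb Z}[q,q^{-1}]$, $\K:={\mathbb Q}(q)$ and
$[r]_q:=(q^r-1)/(q-1)$. The symmetric group $\Sy_n$ acts on $\{1,\ldots,n\}$ from
the right, and $s_k:=(k,k+1)$. The Hecke algebra $\HH_n$ is the $\K$-algebra
generated by $T_1,\ldots,T_{n-1}$, subject to the braid relations and to
$(T_k-q)(T_k+1)=0$. It has the usual basis $\{T_w \mid w\in\Sy_n\}$. We view
$\HH_k$ as the subalgebra generated by $T_1,\ldots,T_{k-1}$. For $i\le j$ we put
\[
\sigma_{i,j}:=s_is_{i+1}\cdots s_{j-1},\qquad T_{i,j}:=T_iT_{i+1}\cdots T_{j-1},
\]
both being $1$ when $i=j$.

\medskip
We use the multiplicative Jucys-Murphy elements $X_1:=1$ and
$X_{k+1}:=q^{-1}T_kX_kT_k$. In terms of the elements $L_k$ of \cite{Ma,RH} they
are $X_k=1+(q-1)L_k$. The element $X_k$ commutes with $\HH_{k-1}$, as does every
$T_p$ with $p\ge k$. The quadratic relation gives
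\begin{equation}\label{commute}
T_kX_{k+1}=X_kT_k+(q-1)X_{k+1}.
\end{equation}

Let $\lambda$ be a partition of $n$ and $\std(\lambda)$ the set of standard
$\lambda$-tableaux. For $\T\in\std(\lambda)$ let $\T|_k$ be the subtableau
containing $1,\ldots,k$. We write $\s\unrhd\T$ if the shape of $\s|_k$ dominates
that of $\T|_k$ for all $k$. The greatest tableau in this order is $\T^\lambda$,
which is filled row by row. The \emph{content} of the node in row $i$ and column
$j$ is the integer $j-i$. We write $c_\T(k)$ for the content of the node of $k$ in
$\T$, and $c(k):=c_{\T^\lambda}(k)$. The contents of the removable nodes of
$\lambda$ decrease strictly from top to bottom.

\medskip
The Specht module $S(\lambda)$ is the right cell module of Murphy's basis. It has
a generator $x_\lambda$, and we set $x_\T:=x_\lambda T_w$ for $\T=\T^\lambda w$.
The $x_\T$ with $\T\in\std(\lambda)$ form the \emph{standard basis}. We have
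\begin{equation}\label{row}
x_\lambda T_k=q\,x_\lambda\quad\text{if $k$ and $k+1$ lie in the same row of
$\T^\lambda$.}
\end{equation}
If $b<b'$ are the last entries of two adjacent rows of $\T^\lambda$ \emph{of equal
length}, then the Garnir relation at the node of $b$ reads
\begin{equation}\label{garnir}
x_\lambda\,(1+T_{b,b+1}+T_{b,b+2}+\cdots+T_{b,b'})=0.
\end{equation}
The Jucys-Murphy elements act triangularly: for $\T\in\std(\lambda)$,
\begin{equation}\label{triangular}
x_\T X_k\in q^{c_\T(k)}x_\T+\sum_{\s\in\std(\lambda),\ \s\rhd\T}\K x_\s ,
\qquad\text{in particular}\qquad x_\lambda X_k=q^{c(k)}x_\lambda .
\end{equation}
Their joint eigenspaces are one-dimensional, and the \emph{seminormal basis}
$\{f_\T\mid\T\in\std(\lambda)\}$ is characterized by
\begin{equation}\label{seminormal}
f_\T X_k=q^{c_\T(k)}f_\T\ \text{ for all }k,\qquad
f_\T\in x_\T+\sum_{\s\in\std(\lambda),\ \s\rhd\T}\K x_\s .
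\end{equation}

\section{A Jucys-Murphy element along one rectangle}\label{rectangle}

We call a number a \emph{corner} if it occupies a removable node of $\T^\lambda$.
Let $d<e$ be consecutive corners. Then $d+1,\ldots,e$ fill a \emph{rectangle}, that
is, $m\ge1$ complete rows of $\T^\lambda$ of equal length. Let $b_1<\cdots<b_m=e$ be
the last entries of these rows and let $b_0:=d$. Following \cite{RH} we set
\begin{equation}\label{defF}
R_i:=\sum_{k=b_{i-1}}^{b_i-1}T_{b_{i-1},k},\qquad
\FF_{d,e}:=\sum_{i=1}^m(-q)^{m-i}\,T_{d,b_{i-1}}R_iR_{i+1}\cdots R_m .
\end{equation}
The element $R_i$ involves only the $T_p$ with $b_{i-1}\le p\le b_i-2$. Hence the
$R_i$ commute with each other, and $\FF_{d,e}\in\HH_{e-1}$.

\begin{lemma}\label{key}
For every $v\in x_\lambda\HH_d$ we have
\[
v\,T_{d,e}X_e=v\,X_dT_{d,e}+(q-1)\,q^{c(e)}\,v\,\FF_{d,e}.
\]
\end{lemma}

\begin{dem}
Moving $X_e$ to the left with \eqref{commute} gives
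\begin{equation}\label{leibniz}
T_{d,e}X_e=X_dT_{d,e}+(q-1)\sum_{k=d+1}^{e}T_{d,k-1}\,X_k\,T_{k,e}.
\end{equation}
Fix $k$, say $b_{i-1}<k\le b_i$. For $2\le l\le m$, the relation \eqref{garnir} gives
\[
x_\lambda T_{b_{l-1},e}=-x_\lambda R_l\,T_{b_l,e}=-x_\lambda T_{b_l,e}\,R_l .
\]
Together with \eqref{triangular}, \eqref{row} and
$c(k)+b_i-k=c(b_i)=c(e)+m-i$, this yields
\begin{equation}\label{term}
x_\lambda\,X_kT_{k,e}=q^{c(b_i)}\,x_\lambda T_{b_i,e}
=q^{c(e)}(-q)^{m-i}\,x_\lambda\,R_{i+1}\cdots R_m .
\end{equation}
Both $X_kT_{k,e}$ and $R_{i+1}\cdots R_m$ commute with $\HH_{k-1}$. So the two ends
of \eqref{term} remain equal when $x_\lambda$ is replaced by
$vT_{d,k-1}\in x_\lambda\HH_{k-1}$, that is
\[
v\,T_{d,k-1}X_kT_{k,e}=q^{c(e)}(-q)^{m-i}\,v\,T_{d,k-1}R_{i+1}\cdots R_m .
\]
The sum of the $T_{d,k-1}$ over $b_{i-1}<k\le b_i$ is $T_{d,b_{i-1}}R_i$. Thus the
sum in \eqref{leibniz} sends $v$ to $q^{c(e)}v\FF_{d,e}$.
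\end{dem}

\noindent{\bf Example.}
Let $\lambda=(3,2,2)$, $d=3$ and $e=7$, so that $c(e)=-1$, $R_1=1+T_3$ and
$R_2=1+T_5$. The summands $k=4,5,6,7$ of \eqref{leibniz} send $x_\lambda$ to
\[
-x_\lambda R_2,\qquad -x_\lambda T_3R_2,\qquad q^{-1}x_\lambda T_3T_4,\qquad
q^{-1}x_\lambda T_3T_4T_5 .
\]
These add up to $q^{-1}x_\lambda(-qR_1R_2+T_{3,5}R_2)=q^{-1}x_\lambda\FF_{3,7}$.

\section{The expansion of $f_n$}\label{expansion}

Fix a removable node $\alpha$ of $\lambda$, let $a$ be its entry in $\T^\lambda$, and
let $\mu$ be the partition obtained by removing $\alpha$. The James-Murphy tableau
$\T_n:=\T^\lambda\sigma_{a,n}$ has $n$ in $\alpha$ and satisfies
$\T_n|_{n-1}=\T^\mu$. We write $f_n:=f_{\T_n}$. Let $a=d_0<d_1<\cdots<d_N=n$ be the
corners from $a$ onwards. For $1\le j\le N$ put $r_j:=c(a)-c(d_j)$. This is the
hook length in $\mu$ of the node in the row of $a$ and the column of $d_j$. Define
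\begin{equation}\label{defP}
\PP:=\Bigl(T_{d_0,d_1}+\frac{1}{[r_1]_q}\FF_{d_0,d_1}\Bigr)\cdots
\Bigl(T_{d_{N-1},d_N}+\frac{1}{[r_N]_q}\FF_{d_{N-1},d_N}\Bigr),
\end{equation}
with $\PP=1$ if $N=0$. This is the element $\PP^N$ of \cite[Section 7]{RH}, our
$\FF_{d_{j-1},d_j}$ being the closed form of $\FF^j$ given there.

\medskip
We first look at the tableaux that occur in $x_\lambda\PP$.

\begin{lemma}\label{standard}
When $\PP$ is multiplied out, each term is a multiple of some $T_w$ with
$\T^\lambda w$ standard, and different terms have different $w$. The only term for
which $\T^\lambda w$ has $n$ in $\alpha$ is $T_{a,n}$, with coefficient $1$.
\end{lemma}

\begin{dem}
In the notation of section \ref{rectangle}, a rectangle contributes to a term a
word $T_{d,b_l}$ with $0\le l\le m$, followed by one summand of each of
$R_{l+1},\ldots,R_m$. For $1\le i\le m$,
\begin{equation}\label{letters}
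\text{the letter $T_{b_i-1}$ occurs if and only if $i\le l$.}
\end{equation}
So each term is a multiple of a subword $T_w$ of $T_aT_{a+1}\cdots T_{n-1}$, and its
set of letters, which depends only on $w$, determines all the choices made.

Cut the subword into maximal runs $T_{u,z}$ with $u<z$. Then $w$ is the product of
the disjoint cycles $\sigma_{u,z}$, and $\sigma_{u,z}$ sends $u$ to $z$ and lowers
each of $u+1,\ldots,z$ by one. In particular $aw=n$ only for the full word
$T_{a,n}$. Moreover, the only pairs whose order is reversed by $w$ are the $(u,k)$
with $u<k\le z$. Each $u$ ends a row of $\T^\lambda$, so the rows of $\T^\lambda w$
increase. If $u$ has a number directly below it, then $u=b_i$ with $0<i<m$ in some
rectangle, and that number is $b_{i+1}$. The letter $T_{b_i-1}$ is absent because
the run is maximal. By \eqref{letters} so is $T_{b_{i+1}-1}$, whence $z<b_{i+1}$.
Thus the columns increase as well.
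\end{dem}

We can now prove Ryom-Hansen's formula \cite[Theorem 3]{RH}. His fat hook formula
\cite[Theorem 2]{RH} is contained in the case $N=1$.

\begin{Thm}\label{main}
For every partition $\lambda$ and every removable node $\alpha$ we have
$f_n=x_\lambda\PP$. All the $x_\T$ obtained by multiplying out $x_\lambda\PP$ belong
to the standard basis.
\end{Thm}

\begin{dem}
The second statement is part of Lemma \ref{standard}. Let
$v_j\in x_\lambda\HH_{d_j}$ be $x_\lambda$ times the first $j$ factors of
\eqref{defP}. We claim that
\[
v_jX_{d_j}=q^{c(a)}v_j .
\]
For $j=0$ this is \eqref{triangular}. For $j>0$ write $v,d,e,r$ for
$v_{j-1},d_{j-1},d_j,r_j$. Then
\begin{align*}
(vT_{d,e})\,X_e&=q^{c(a)}\,vT_{d,e}+(q-1)\,q^{c(e)}\,v\FF_{d,e},\\
(v\FF_{d,e})\,X_e&=q^{c(e)}\,v\FF_{d,e}.
\end{align*}
The first line is Lemma \ref{key} combined with the claim for $j-1$. The second
holds because $v\FF_{d,e}\in x_\lambda\HH_{e-1}$ and $X_e$ commutes with
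$\HH_{e-1}$. Adding $1/[r]_q$ times the second line to the first proves the claim,
since
\[
q^{c(e)}\Bigl(q-1+\frac1{[r]_q}\Bigr)=\frac{q^{c(e)+r}}{[r]_q}=\frac{q^{c(a)}}{[r]_q}.
\]

By the case $j=N$ and \eqref{seminormal}, the difference $g:=x_\lambda\PP-f_n$
satisfies $gX_n=q^{c(a)}g$. No $x_\s$ with $n$ in $\alpha$ occurs in the standard
expansion of $g$. Indeed, this holds for $x_\lambda\PP-x_{\T_n}$ by Lemma
\ref{standard}, and for $f_n-x_{\T_n}$ by \eqref{seminormal}, because $\T_n$ is the
greatest standard tableau with $n$ in $\alpha$. Suppose that $g\ne0$, and let $\s$
be minimal among the tableaux occurring in $g$. Comparing coefficients of $x_\s$ in
$gX_n=q^{c(a)}g$ by means of \eqref{triangular}, we get $c_\s(n)=c(a)$. But $\alpha$
is the only removable node of that content, so $\s$ has $n$ in $\alpha$. This
contradiction shows that $g=0$.
\end{dem}

\noindent{\bf Example.}
For $\lambda=(3,2,2)$ and $a=3$ we have $N=1$ and $r_1=3$. Listing tableaux by rows,
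we get
\begin{align*}
f_7=x_{127/34/56}&+\frac1{[3]_q}\bigl(x_{125/34/67}+x_{126/34/57}\bigr)\\
&-\frac q{[3]_q}\bigl(x_{123/45/67}+x_{124/35/67}+x_{123/46/57}+x_{124/36/57}\bigr).
\end{align*}

\noindent{\bf Remark.}
By Lemma \ref{standard} no two terms combine, so every coefficient of $f_n$ can be
read off from \eqref{defP}. If the $j$th rectangle has $m_j$ rows, then the
coefficient of $x_\lambda$ is
\begin{equation}\label{top}
\prod_{j=1}^N\frac{(-q)^{m_j-1}}{[r_j]_q}.
\end{equation}
Hence $[r_1]_q\cdots[r_N]_q$ is the least common denominator over $\A$ of the
coefficients. The corresponding statement for $q=1$ is
\cite[Theorem 1.1(1)]{FLT}.

\section{General standard tableaux and restricted Specht modules}\label{restricted}

We end by deriving the applications of Theorem \ref{main} that are given in
\cite{RH}. For a ring $\B$ with $\A\subseteq\B\subseteq\K$, let $\HH_n^\B$ be the
$\B$-span of the $T_w$. Then $S^\B(\lambda):=x_\lambda\HH^\B_n$ is the $\B$-span of
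the standard basis.

\medskip
Here we quote two further facts. The first is that the Specht modules over $\K$
are simple and pairwise non-isomorphic \cite[Chapter 3]{Ma}. The second is the
branching rule, see \cite[Proposition 6.1]{Ma} and, for a complete proof,
\cite[Section 3]{GKT}. It says that the standard $x_\s$ with $n$ in $\alpha$ or in a
lower row span an $\HH_{n-1}$-submodule $E$ of $S(\lambda)$, and that
\[
\pi:E\longrightarrow S(\mu),\qquad
x_\s\longmapsto\begin{cases}x_{\s|_{n-1}}&\text{if $\s$ has $n$ in $\alpha$,}\\
0&\text{otherwise,}\end{cases}
\]
is an $\HH_{n-1}$-homomorphism.

\medskip
For $\T\in\std(\lambda)$ let $\PP_k\in\HH_k$ be the element \eqref{defP} formed for
the shape of $\T|_k$ and the node of $k$ in $\T$. The three parts of the next
Theorem correspond to Theorems 7, 4 and 5 of \cite{RH}, where $\B$ is $\A$ or a
localization of it.

\begin{Thm}
\begin{enumerate}
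\item[a)] For all $\T\in\std(\lambda)$ we have
$f_\T=x_\lambda\PP_n\PP_{n-1}\cdots\PP_1$.
\item[b)] There is an $\HH_{n-1}^\B$-isomorphism $S^\B(\mu)\to f_n\HH^\B_{n-1}$ with
$x_\mu\mapsto f_n$.
\item[c)] Let $\alpha$ be the highest removable node. Then the
$\HH^\B_{n-1}$-homomorphism $\pi:S^\B(\lambda)\to S^\B(\mu)$ splits if and only if
$[r_1]_q,\ldots,[r_N]_q$ are units of $\B$.
\end{enumerate}
\end{Thm}

\begin{dem}
The $q^{c(a)}$-eigenspace $V$ of $X_n$ on $S(\lambda)$ is an $\HH_{n-1}$-submodule. By
\eqref{seminormal}, the $f_\T$ with $n$ in $\alpha$ form a basis of $V$ and lie in
$E$. For such $\T$, the vector $\pi(f_\T)$ has the same eigenvalues for
$X_1,\ldots,X_{n-1}$ as $f_{\T|_{n-1}}$ and contains $x_{\T|_{n-1}}$ with coefficient
$1$, so it equals $f_{\T|_{n-1}}$. Hence $\pi$ restricts to an isomorphism
$V\to S(\mu)$. Its inverse $\psi$ sends $x_\mu$ to $f_n$, which gives b).

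For a), take $\alpha$ to be the node of $n$ in $\T$. By induction on $n$,
\[
f_\T=\psi(f_{\T|_{n-1}})=\psi(x_\mu\PP_{n-1}\cdots\PP_1)=f_n\PP_{n-1}\cdots\PP_1,
\]
and $f_n=x_\lambda\PP_n$ by Theorem \ref{main}.

In c) we have $E=S(\lambda)$. By the first paragraph, applied to every removable
node, the eigenspaces of $X_n$ are pairwise non-isomorphic simple
$\HH_{n-1}$-modules. So $\psi$ is the only splitting of $\pi$ over $\K$, and $\pi$
splits over $\B$ exactly when $f_n\in S^\B(\lambda)$. By Theorem \ref{main} and
\eqref{top}, this happens exactly when all the $[r_j]_q$ are units of $\B$.
\end{dem}

\noindent{\bf Remark.}
As noted in \cite{RH}, multiplying out the product in a) may produce nonstandard
tableaux. Since the $T_k$ preserve $S^\A(\lambda)$, the formula still shows that the
coefficients of every $f_\T$ lie in the ring obtained from $\A$ by inverting the
$[r]_q$ with $r\ge1$, compare \cite[Corollary 1]{RH}.

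\begin{thebibliography}{GKT}

\bibitem[EM]{EM} H. Ellers, J. Murray, \textit{Branching rules for Specht modules},
J. Algebra {\bf 307} (2007), 278--286.

\bibitem[FLT]{FLT} M. Fang, K. J. Lim, K. M. Tan, \textit{Young's seminormal basis
vectors and their denominators}, J. Combin. Theory Ser. A {\bf 184} (2021), 105494.

\bibitem[GKT]{GKT} F. M. Goodman, R. Kilgore, N. Teff, \textit{A cell filtration of
the restriction of a cell module}, arXiv:1504.02136.

\bibitem[LM1]{LM1} S. Lyle, A. Mathas, \textit{Carter-Payne homomorphisms and
Jantzen filtrations}, J. Algebraic Combin. {\bf 32} (2010), 417--457.

\bibitem[LM2]{LM2} S. Lyle, A. Mathas, \textit{Cyclotomic Carter-Payne
homomorphisms}, Represent. Theory {\bf 18} (2014), 117--154.

\bibitem[M1]{M1} G. E. Murphy, \textit{On the representation theory of the symmetric
groups and associated Hecke algebras}, J. Algebra {\bf 152} (1992), 492--513.

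\bibitem[M2]{M2} G. E. Murphy, \textit{The representations of Hecke algebras of type
$A_n$}, J. Algebra {\bf 173} (1995), 97--121.

\bibitem[Ma]{Ma} A. Mathas, \textit{Iwahori-Hecke algebras and Schur algebras of the
symmetric group}, Univ. Lecture Series {\bf 15}, Amer. Math. Soc., 1999.

\bibitem[OV]{OV} A. Okounkov, A. Vershik, \textit{A new approach to representation
theory of symmetric groups}, Selecta Math. (N.S.) {\bf 2} (1996), 581--605.

\bibitem[Rai]{Rai} C. Raicu, \textit{Products of Young symmetrizers and ideals in
the generic tensor algebra}, J. Algebraic Combin. {\bf 39} (2014), 247--270.

\bibitem[RH]{RH} S. Ryom-Hansen, \textit{On the denominators of Young's seminormal
basis}, arXiv:0904.4243. Numbering refers to the revised version, which cites
\cite{FLT}.

\end{thebibliography}
\end{document}
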